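\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caO}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short reduction for the Dirac series of $E_{8(-24)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

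\begin{abstract}
Ding, Dong, Du, Luan and Yang classified the Dirac series of $E_{8(-24)}$. We replace their large computer search, which bounds the infinitesimal character, by a one-page argument that uses no Hodge theory. This proves the u-smallness assertion of their theorem by hand, and reduces the other assertions to $51$ infinitesimal characters. The finite calculation at those $51$ characters is quoted from their work and is not reproved.
\end{abstract}

\maketitle

\section{Introduction}

This paper revisits the classification \cite{DDDLY} of the irreducible unitary representations of $E_{8(-24)}$ with non-zero Dirac cohomology. The proof there has two stages. The first confines the infinitesimal character to a short list, and the second examines the representations on that list with the software \texttt{atlas}. We give a short proof of the first stage. We have not been able to replace the second.

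Let $G$ be an equal rank real form of a simply connected complex simple group $G(\bbC)$. Let $\theta$ be a Cartan involution, $K=G^\theta$, and $\frg=\frk+\frp$ the complexified Cartan decomposition. Fix a maximal torus $T$ of $K$ and positive systems $\Delta^+(\frk,\frt)\subset\Delta^+(\frg,\frt)$, with half sums $\rho_c$ and $\rho$. Write $W$ for the Weyl group of $\frg$, $\alpha_i$ for the simple roots and $\zeta_i$ for the fundamental weights. Let $E_\gamma$ be the $\frk$-type with highest weight $\gamma$. Since $K$ is connected, we treat representations of $K$ and of its spin cover as $\frk$-modules.

Let $S$ be the spin module of the Clifford algebra $C(\frp)$. The Dirac operator $D=\sum Z_a\otimes Z_a$, where $\{Z_a\}$ is an orthonormal basis of $\frp$, acts on $\pi\otimes S$ for every $(\frg,K)$-module $\pi$ and commutes with $\frk$. Let $\Omega$ be the Casimir element of $\frg$. Parthasarathy's formula \cite{Pa,HP2} says that
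\begin{equation}\label{eq-square}
D^2=\|\gamma+\rho_c\|^2-\|\rho\|^2-\Omega\otimes 1
\end{equation}
on the $E_\gamma$-isotypic part of $\pi\otimes S$. If $\pi$ is irreducible and unitary with real infinitesimal character $\Lambda$, then $D$ is self-adjoint. This gives the \emph{Dirac inequality}
\begin{equation}\label{eq-Dirac}
\|\gamma+\rho_c\|\geq\|\Lambda\|\quad\text{for every } E_\gamma\subset\pi\otimes S.
\end{equation}
The Dirac cohomology of a unitary module is $H_D(\pi)=\ker D$. It is the sum of the isotypic parts on which \eqref{eq-Dirac} is an equality. The next result holds for connected reductive groups.

\begin{thm}[Huang--Pand\v zi\'c \cite{HP}]\label{thm-HP}
If $\pi$ is irreducible with infinitesimal character $\Lambda$ and $E_\gamma$ occurs in $H_D(\pi)$, then $\gamma+\rho_c\in W\Lambda$.
\end{thm}

The \emph{Dirac series} $\widehat G^d$ is the set of irreducible unitary $\pi$ with $H_D(\pi)\neq0$. Here is the classification in question. Its terms are recalled in Sections \ref{sec-pre} and \ref{sec-structure}.

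\begin{thm}[\cite{DDDLY}]\label{thm-main}
For $G=E_{8(-24)}$, the set $\widehat G^d$ is the union of $211$ FS-scattered representations and $3766$ strings. The spin-lowest $K$-types of the FS-scattered representations are u-small. Every spin-lowest $K$-type of every member of $\widehat G^d$ has multiplicity one.
\end{thm}

We write a dominant infinitesimal character as $\Lambda=\sum\Lambda_i\zeta_i=[\Lambda_1,\dots,\Lambda_8]$. Let $\Psi$ be the set of $\Lambda\in\{0,1\}^8$ having at most three zeros, no two of them adjacent in the Dynkin diagram. It has $51$ elements. Let $\caB$ be the finite set of members of $\widehat G^d$ with infinitesimal character in $\Psi$. We prove the following without a computer and without using any result of \cite{DDDLY}.

\begin{thm}\label{thm-reduction}
Let $G=E_{8(-24)}$, and let $\pi\in\widehat G^d$ have infinitesimal character $\Lambda$.
\begin{itemize}
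\item[(a)] We have $\Lambda_i\in\{0,1\}$ for every $i$ in the support of $\pi$. If $\pi$ is FS-scattered, then $\pi\in\caB$.
\item[(b)] If $\pi\in\caB$, then its spin-lowest $K$-types are u-small.
\item[(c)] If $\pi\notin\caB$, then its string contains some $\pi^\flat\in\caB$ whose spin-lowest $K$-types correspond bijectively to those of $\pi$, with the same multiplicities.
\end{itemize}
\end{thm}

Thus Theorem \ref{thm-main} is equivalent to a statement about the finite set $\caB$, recorded as Fact \ref{fact-finite}. \emph{We take that statement from \cite{DDDLY}. The numbers $211$ and $3766$, and multiplicity one within $\caB$, therefore still rest on their machine calculation. In this respect we fall short of an independent proof of Theorem \ref{thm-main}.}

The main point is part (a). For fully supported $\pi$, it is obtained in \cite{DDDLY} from a sharpened Helgason--Johnson bound, followed by non-unitarity tests at hundreds of thousands of infinitesimal characters. Davis and Mason-Brown \cite{DM} later proved Vogan's fundamental parallelepiped conjecture, which gives such a bound for all unitary representations with real infinitesimal character. Ding, Ding, Luan and Wei \cite{DDLW} refined their argument and used it for split $E_8$. That route depends on mixed Hodge modules, through the unitarity criterion and the global generation theorem of Davis and Vilonen \cite{DV}.

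For the Dirac series, we show that \eqref{eq-square}, \eqref{eq-Dirac}, Theorem \ref{thm-HP} and classical localization are enough. From \cite{DM} we borrow the twist by a fundamental weight, the splitting of the fundamental representation under $\theta$, and the estimate \eqref{eq-norm}. The Dirac operator of a tensor product was studied earlier in \cite{MPa,MP}. The step that appears to be new is the parity argument in Theorem \ref{thm-bound}, which takes the place of the Hodge filtration. Parts (b) and (c) follow from (a) by known ideas \cite{DW,DH,DDLW}, and we include short proofs.

Section \ref{sec-pre} states the general results that we use, and Section \ref{sec-structure} treats the root system of $E_{8(-24)}$. Section \ref{sec-bound} proves the bound. Section \ref{sec-DS} completes the reduction, and Section \ref{sec-examples} contains two examples.

\section{Preliminaries}\label{sec-pre}

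\subsection{Spin-lowest $K$-types}
Let $W^1$ be the set of $w\in W$ with $w\Delta^+(\frg,\frt)\supset\Delta^+(\frk,\frt)$. The module $S$ is self-dual, and by \cite{Pa}
$$
S=\bigoplus_{w\in W^1}E_{w\rho-\rho_c}.
$$
The \emph{spin norm} of $E_\mu$ is the least value of $\|\gamma+\rho_c\|$ over all $E_\gamma\subset E_\mu\otimes S$. The $K$-types of $\pi$ of least spin norm are its \emph{spin-lowest $K$-types}.

Let $\pi\in\widehat G^d$ and $E_\gamma\subset H_D(\pi)$. The weights of $S$ differ from $\rho-\rho_c$ by sums of roots, so $\gamma+\rho_c$ is integral for $\frg$. By Theorem \ref{thm-HP}, the infinitesimal character has a dominant integral representative $\Lambda$, and
\begin{equation}\label{eq-gamma}
\gamma+\rho_c=w\Lambda\quad\text{for some } w\in W^1.
\end{equation}
Here $w\in W^1$ because $\gamma+\rho_c$ is strictly dominant for $\frk$. By \eqref{eq-Dirac}, a $K$-type $E_\mu$ of $\pi$ is spin-lowest exactly when $E_\mu\subset E_\gamma\otimes S$ for some $\gamma$ of the form \eqref{eq-gamma}. From now on, $\Lambda$ is always dominant and integral.

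\subsection{Localization and support}
Let $X$ be the flag variety of $G(\bbC)$. Let $\caO(\sigma)$ be the equivariant line bundle attached to a weight $\sigma$, normalized so that dominant weights give globally generated bundles. Let $\caD_\lambda$ be the sheaf of differential operators on $\caO(\lambda-\rho)$. On any $\caD_\lambda$-module, $\Omega$ acts by $\|\lambda\|^2-\|\rho\|^2$. The twist $\caM\mapsto\caM(\sigma)=\caM\otimes\caO(\sigma)$ is an equivalence from $\caD_\lambda$-modules to $\caD_{\lambda+\sigma}$-modules.

\begin{thm}[Beilinson--Bernstein \cite{BB}]\label{thm-BB}
An irreducible $(\frg,K)$-module $\pi$ with dominant infinitesimal character $\Lambda$ equals $\Gamma(X,\caM)$ for a unique irreducible $K(\bbC)$-equivariant $\caD_\Lambda$-module $\caM$.
\end{thm}

The sheaf $\caM$ is supported on the closure of one $K(\bbC)$-orbit. Take a Borel subgroup $B$ in this orbit, and let $P_i(B)\supset B$ be the maximal parabolic subgroup obtained by deleting the node $i$. The \emph{support} of $\pi$ is
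$$
\supp\pi=\{i\mid P_i(B)\text{ is not $\theta$-stable}\}.
$$
This is the support of the KGB element in the \texttt{atlas} parameter of $\pi$; see \cite[Sections 3.1 and 3.2]{DDLW}. A member of $\widehat G^d$ is \emph{FS-scattered} if its support contains every node.

\subsection{Cohomological induction and strings}
Let $\frq=\frl+\fru$ be a $\theta$-stable parabolic subalgebra with $\frt\subset\frl$, and let $L$ be its normalizer in $G$. The group $L$ is connected and has compact center. Choose the positive systems so that the roots of $\fru$ are positive. The \emph{type} of $\frq$ is the set $J$ of nodes of $\frl$. Write $\rho(\fru)$ and $\rho(\fru\cap\frp)$ for the half sums of the indicated roots, $E^L_\mu$ for $\frl\cap\frk$-types, and $\caL$ for cohomological induction in degree $\dim(\fru\cap\frk)$.

\begin{thm}[\cite{V,KV}]\label{thm-ind}
Let $Z$ be an irreducible $(\frl,L\cap K)$-module with infinitesimal character $\Lambda-\rho(\fru)$, where $\Lambda$ is dominant.
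\begin{itemize}
\item[(a)] The module $\caL(Z)$ is zero, or irreducible with infinitesimal character $\Lambda$ and the same support as $Z$. Every irreducible module with infinitesimal character $\Lambda$ and support contained in $J$ arises from a unique $K$-conjugacy class of pairs $(\frq,Z)$ with $\frq$ of type $J$.
\item[(b)] Suppose $\Lambda_j>0$ for all $j\notin J$ (the good range). Then $\caL(Z)\neq0$, and $\caL(Z)$ is unitary if and only if $Z$ is.
\item[(c)] Put $c=\big(\Lambda-\rho(\fru)+2\rho(\fru\cap\frp),\,\rho(\fru)\big)$. Every $K$-type $E_\mu$ of $\caL(Z)$ satisfies $(\mu,\rho(\fru))\geq c$. If $\mu$ is $\frk$-dominant and $(\mu,\rho(\fru))=c$, then the multiplicity of $E_\mu$ in $\caL(Z)$ equals that of $E^L_{\mu-2\rho(\fru\cap\frp)}$ in $Z$.
\end{itemize}
\end{thm}

For the formulation of (a) in terms of supports, see \cite{D} and \cite[Section 4.1]{DDLW}. Part (c) is the bottom layer of the generalized Blattner formula \cite[Chapter V]{KV}.

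Suppose that $\pi\in\widehat G^d$ is not FS-scattered. Taking $J=\supp\pi$ in (a) attaches a pair $(\frq,Z)$ to $\pi$. Two such representations lie in the same \emph{string} if their pairs are $K$-conjugate after tensoring $Z$ with a unitary character of $L$.

\section{The structure of $E_{8(-24)}$}\label{sec-structure}

Now let $G=E_{8(-24)}$, with roots of squared length $2$. The algebra $\frk$ is semisimple of type $E_7+A_1$. If $\eta$ is the positive root of the $A_1$ factor, then a root $\alpha$ is noncompact exactly when $(\alpha,\eta)=\pm1$.

\subsection{Zeros of the infinitesimal character}

\begin{lemma}\label{lemma-zeros}
The infinitesimal character of a member of $\widehat G^d$ has at most three zero coordinates, and no two of them are adjacent.
\end{lemma}

\begin{proof}
By \eqref{eq-gamma}, no compact root is orthogonal to $w\Lambda$. So $w\alpha_i$ is noncompact whenever $\Lambda_i=0$. If two such nodes $i,j$ were adjacent, then $w(\alpha_i+\alpha_j)$ would be a compact root orthogonal to $w\Lambda$. Hence these roots $w\alpha_i$ are mutually orthogonal.

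Suppose there are four of them. The projection of $\eta$ to their span is $\frac12\sum\pm w\alpha_i$. It has squared length $2$, so it equals $\eta$. Then the root $w^{-1}\eta$ has non-integral coefficients in the simple roots, which is impossible.
\end{proof}

The Dynkin diagram has $7$ edges and $7$ pairs of edges with a common node. So it has $28-7=21$ non-adjacent pairs of nodes, and $56-7\cdot6+7=21$ triples containing no edge. Therefore $\#\Psi=1+8+21+21=51$.

\subsection{The u-small convex hull}
Let $C$ be the convex hull of the weights of $S$. A $K$-type $E_\mu$ is \emph{u-small}, in the sense of Salamanca-Riba and Vogan \cite{SV}, if $\mu\in 2C$. The following is a case of \cite[Lemma 2.2]{DW}.

\begin{lemma}\label{lemma-usmall}
If $\pi\in\widehat G^d$ and $\Lambda_i\leq1$ for all $i$, then the spin-lowest $K$-types of $\pi$ are u-small.
\end{lemma}

\begin{proof}
Let $E_\mu\subset E_\gamma\otimes S$ with $\gamma$ as in \eqref{eq-gamma}. Since $\rho-\Lambda$ is dominant,
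$$
(w\rho-\rho_c)-\gamma=w(\rho-\Lambda)
$$
is $\frk$-dominant. As $\frk$ is semisimple, it is a non-negative real combination of positive compact roots. Hence the dominant weight $\gamma$ lies in the convex hull of the $W(\frk,\frt)$-orbit of $w\rho-\rho_c$. All weights of $E_\gamma$ therefore lie in $C$, and $\mu\in C+C=2C$.
\end{proof}

\section{Bounding the infinitesimal character}\label{sec-bound}

Fix a node $i$. Put $\zeta=\zeta_i$, and let $F$ be the irreducible $G(\bbC)$-module with highest weight $\zeta$. Since $G$ has equal rank, $\theta=\mathrm{Ad}(t)$ for some $t\in T$. The element $t^2$ is central, so $F$ is the sum of two eigenspaces of $t$. These are preserved by $K(\bbC)$ and interchanged by $\frp$. The same holds for the dual $F^*$.

The first step detects the support from a single vector. It does not use unitarity.

\begin{lemma}\label{lemma-support}
Let $\pi$ be irreducible with infinitesimal character $\Lambda$, where $\Lambda_i\geq1$. Let $V\subset F^*$ be an eigenspace of $t$. Suppose that some non-zero $v\in\pi\otimes V$ satisfies
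$$
\Omega v=(\|\Lambda-\zeta\|^2-\|\rho\|^2)\,v
$$
for the diagonal action of $\frg$ on $\pi\otimes F^*$. Then $i\notin\supp\pi$.
\end{lemma}

\begin{proof}
Write $\pi=\Gamma(X,\caM)$ as in Theorem \ref{thm-BB}, so that $v$ is a section of $\caM\otimes F^*$. For $B\in X$, let $\ell_B$ be the $B$-stable line in $F^*$. Its stabilizer is $P_i(B)$. These lines form the subbundle $\caO(-\zeta)$ of $\caO_X\otimes F^*$. The quotient is filtered by the bundles $\caO(-\sigma)$, where $\sigma$ runs with multiplicity over the weights of $F$ other than $\zeta$. Hence the operator
$$
\prod_{\sigma\neq\zeta}\big(\Omega-\|\Lambda-\sigma\|^2+\|\rho\|^2\big)
$$
maps $\caM\otimes F^*$ into $\caM(-\zeta)$. Since $\Lambda-\zeta$ is dominant,
$$
\|\Lambda-\sigma\|^2-\|\Lambda-\zeta\|^2=2(\Lambda-\zeta,\zeta-\sigma)+\|\zeta-\sigma\|^2>0.
$$
So this operator multiplies $v$ by a non-zero scalar, and $v$ is a section of $\caM(-\zeta)$. (This is the usual separation by the Casimir element; compare \cite[Lemma 3.2]{DDLW}.)

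Consider the $K(\bbC)$-stable open set $U=\{B\in X\mid\ell_B\not\subset V\}$. Over $U$, the map $\caO(-\zeta)\to\caO_X\otimes(F^*/V)$ is a locally split injection. It therefore stays injective after tensoring with $\caM$. It kills $v$, so $v|_U=0$.

The local sections of $\caM(-\zeta)$ that vanish on $U$ form an equivariant $\caD_{\Lambda-\zeta}$-submodule, and it contains $v$. By irreducibility it is all of $\caM(-\zeta)$. Thus $\caM|_U=0$. For every $B$ in the support of $\caM$, the line $\ell_B$ lies in $V$ and is fixed by $t$. Its stabilizer $P_i(B)$ is then $\theta$-stable.
\end{proof}

The second step produces such a vector from Dirac cohomology.

\begin{thm}\label{thm-bound}
If $\pi\in\widehat G^d$ and $\Lambda_i\geq2$, then $i\notin\supp\pi$.
\end{thm}

\begin{proof}
Choose $E_\gamma\subset H_D(\pi)$ and $w$ as in \eqref{eq-gamma}. Replacing $\Delta^+(\frg,\frt)$ by its image under $w$ changes neither the numbers $\Lambda_j$ nor the module $F$. So we may assume $\gamma+\rho_c=\Lambda$. Write $F=F_+\oplus F_-$, where $F_+$ is the eigenspace of $t$ containing the highest weight vector. Let $F^*=F_+^*\oplus F_-^*$ be the dual decomposition.

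Since $\Lambda_i\geq2$, the weight $\Lambda-\zeta$ is dominant and is orthogonal to the same roots as $\Lambda$. So it is strictly dominant for $\frk$, and $\delta=\gamma-\zeta$ is the highest weight of a $\frk$-type. Let $Y$ be the $E_\delta$-isotypic part of $\pi\otimes F^*\otimes S$. Then
$$
Y\cong E_\delta\otimes\Hom_\frk(E_\delta\otimes F,\ \pi\otimes S).
$$
The product of the highest weight vectors of $E_\delta$ and $F$ generates a copy of $E_\gamma$. Hence $Y\neq0$.

Let $\sigma\neq\zeta$ be a weight of $F$. Then $\|\sigma\|\leq\|\zeta\|$, and $\zeta-\sigma$ is a sum of simple roots in which $\alpha_i$ occurs. Since $(\Lambda-\zeta,\alpha_i)>0$,
\begin{equation}\label{eq-norm}
\|\delta+\sigma+\rho_c\|^2
=\|\Lambda\|^2-2(\Lambda-\zeta,\zeta-\sigma)-(\|\zeta\|^2-\|\sigma\|^2)<\|\Lambda\|^2.
\end{equation}
Every $\frk$-type of $E_\delta\otimes F_\pm$ has highest weight $\delta+\sigma$ for some weight $\sigma$ of $F_\pm$. By \eqref{eq-norm} and the Dirac inequality, it can occur in $\pi\otimes S$ only if $\sigma=\zeta$. So every $\frk$-map $E_\delta\otimes F\to\pi\otimes S$ kills $E_\delta\otimes F_-$ and has image in $H_D(\pi)$. After reordering the factors, this says that
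\begin{equation}\label{eq-Y}
Y\subset H_D(\pi)\otimes F_+^*.
\end{equation}

The Dirac operator of $\pi\otimes F^*$ is $D=D_1+D_2$, where
$$
D_1=\sum Z_a\otimes1\otimes Z_a,\qquad D_2=\sum 1\otimes Z_a\otimes Z_a.
$$
By \eqref{eq-Y}, $D_1Y=0$. The operator $D_2$ commutes with $\frk$, so
$$
D_2Y\subset Y\subset\pi\otimes F_+^*\otimes S.
$$
But $\frp F_+^*\subset F_-^*$, so also $D_2Y\subset\pi\otimes F_-^*\otimes S$. Hence $D_2Y=0$, and $DY=0$.

Now \eqref{eq-square}, applied to the module $\pi\otimes F^*$, shows that $\Omega\otimes1$ acts on $Y$ by
$$
\|\delta+\rho_c\|^2-\|\rho\|^2=\|\Lambda-\zeta\|^2-\|\rho\|^2.
$$
Expand a non-zero element of $Y$ in a basis of $S$. Any non-zero coefficient $v$ lies in $\pi\otimes F_+^*$ and satisfies the hypothesis of Lemma \ref{lemma-support}.
\end{proof}

\begin{rmk}
This section applies to every group $G$ of the introduction. The Hodge-theoretic argument proves more. It covers unitary modules without Dirac cohomology \cite{DM}, and it also restricts the nodes with $\Lambda_i=1$, which shortens a machine search \cite[Proposition 3.3]{DDLW}. Neither extension is needed for Theorem \ref{thm-reduction}.
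\end{rmk}

\section{Dirac series of $E_{8(-24)}$}\label{sec-DS}

\subsection{Spin-lowest $K$-types along a string}
The next proposition is essentially due to Dong and Huang \cite{DH}. In equal rank it has a short direct proof.

\begin{prop}\label{prop-bottom}
In Theorem \ref{thm-ind}, let $Z$ be unitary and in the good range. Then $\caL(Z)\in\widehat G^d$ if and only if $Z\in\widehat L^d$. In that case $\mu\mapsto\mu-2\rho(\fru\cap\frp)$ is a bijection from the spin-lowest types of $\caL(Z)$ to those of $Z$, and it preserves multiplicities.
\end{prop}

\begin{proof}
Put $h=\rho(\fru)$. Let $S_L$ and $\rho_c^L$ be the analogues of $S$ and $\rho_c$ for $L$. For weights $\mu$ and $\gamma$, put
$$
\mu_L=\mu-2\rho(\fru\cap\frp),\qquad \gamma_L=\gamma-\rho(\fru\cap\frp).
$$
Then $\gamma_L+\rho_c^L=\gamma+\rho_c-h$. The \emph{top} of a finite-dimensional $\frk$-module is the sum of the weight spaces on which $(\,\cdot\,,h)$ is largest. It is an $\frl\cap\frk$-module killed by $\fru\cap\frk$. The top of $E_\mu$ is $E_\mu^L$, and the top of $E_\gamma\otimes S$ is
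\begin{equation}\label{eq-top}
E_\gamma^L\otimes S_L\otimes\bbC_{\rho(\fru\cap\frp)}.
\end{equation}

Suppose $\caL(Z)\in\widehat G^d$. Let $E_\mu\subset E_\gamma\otimes S$ be a spin-lowest $K$-type, with $\gamma+\rho_c\in W\Lambda$. As $\Lambda$ and $h$ are dominant, $(\gamma+\rho_c,h)\leq(\Lambda,h)$. Together with Theorem \ref{thm-ind}(c), this gives
$$
c\leq(\mu,h)\leq(\gamma+\rho(\fru\cap\frp),h)\leq(\Lambda-\rho_c+\rho(\fru\cap\frp),h)=c.
$$
All three inequalities are thus equalities. By the first, the multiplicity of $E_\mu$ in $\caL(Z)$ equals that of $E^L_{\mu_L}$ in $Z$. By the second, $E^L_\mu$ lies in \eqref{eq-top}, so $E^L_{\mu_L}\subset E^L_{\gamma_L}\otimes S_L$. By the third, $(\gamma+\rho_c,h)=(\Lambda,h)$, so $\|\gamma_L+\rho_c^L\|=\|\Lambda-h\|$. Hence $Z\in\widehat L^d$ and $E^L_{\mu_L}$ is spin-lowest.

Conversely, suppose $Z\in\widehat L^d$. Let $E^L_{\mu_L}\subset E^L_{\gamma_L}\otimes S_L$ be a spin-lowest type, with $\gamma_L+\rho_c^L=w(\Lambda-h)$ and $w\in W(\frl,\frt)$. Then $\gamma+\rho_c=w\Lambda$. This integral weight is positive on $\Delta^+(\frl\cap\frk,\frt)$. It is also positive on the roots of $\fru$, because $w$ permutes them and we are in the good range. So $\gamma$ is dominant integral for $\frk$.

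Now $E_\mu^L$ occurs in \eqref{eq-top}, which is killed by $\fru\cap\frk$. Therefore $\mu$ is $\frk$-dominant and $E_\mu\subset E_\gamma\otimes S$. By Theorem \ref{thm-ind}(b) and (c), $\caL(Z)$ is unitary and contains $E_\mu$. Since $\|\gamma+\rho_c\|=\|\Lambda\|$, we conclude that $\caL(Z)\in\widehat G^d$ and that $E_\mu$ is spin-lowest.
\end{proof}

\subsection{Reduction to $51$ infinitesimal characters}

\begin{proof}[Proof of Theorem \ref{thm-reduction}]
Part (a) follows from the integrality of $\Lambda$, Theorem \ref{thm-bound} and Lemma \ref{lemma-zeros}. Part (b) is Lemma \ref{lemma-usmall}.

For (c), put
$$
J=\{i\mid\Lambda_i\leq1\},\qquad \chi=\sum_{j\notin J}(\Lambda_j-1)\zeta_j.
$$
By Lemma \ref{lemma-zeros}, $\Lambda-\chi\in\Psi$. By (a), $\supp\pi\subset J$. So $\pi=\caL(Z)$ for a pair $(\frq,Z)$ with $\frq$ of type $J$. As in \cite[Section 4.1]{DDLW}, we have put every zero of $\Lambda$ into $J$, so that both $\Lambda$ and $\Lambda-\chi$ are in the good range. By Theorem \ref{thm-ind}(b) and Proposition \ref{prop-bottom}, $Z\in\widehat L^d$.

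The weight $\chi$ is integral and orthogonal to the roots of $\frl$. It therefore defines a unitary character of $L$, whose differential vanishes on $\frl\cap\frp$. Tensoring with its inverse leaves the Dirac operator of $L$ unchanged. So $Z\otimes\bbC_{-\chi}$ lies in $\widehat L^d$, and its spin-lowest types are those of $Z$ shifted by $-\chi$. Put
$$
\pi^\flat=\caL(Z\otimes\bbC_{-\chi}).
$$
Proposition \ref{prop-bottom} shows that $\pi^\flat\in\caB$, and that $\mu\mapsto\mu-\chi$ is the required bijection. By induction in stages, the inducing modules of $\pi$ and $\pi^\flat$ on the Levi subgroup of type $\supp\pi$ differ by the restriction of $\chi$. So $\pi$ and $\pi^\flat$ lie in one string.
\end{proof}

\subsection{The remaining finite calculation}
The set $\caB$ can be determined mechanically. One lists the irreducible modules at the $51$ points of $\Psi$ and tests their unitarity with the algorithm of \cite{ALTV}. One then computes the multiplicities of the finitely many $K$-types in $E_\gamma\otimes S$, for $\gamma$ as in \eqref{eq-gamma}. We have not run this calculation, and we quote its outcome.

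\begin{fact}[\cite{DDDLY}; not reproved here]\label{fact-finite}
Exactly $211$ members of $\caB$ are FS-scattered, and the others fall into $3766$ strings. The spin-lowest $K$-types of the members of $\caB$ have multiplicity one.
\end{fact}

The $211$ representations are tabulated in the appendix of \cite{DDDLY}, and the strings are counted in Section 5.2 there. The multiplicities are reported in the main theorem of that paper without a table.

\begin{proof}[Proof of Theorem \ref{thm-main}, given Fact \ref{fact-finite}]
By Theorem \ref{thm-reduction}(a), all FS-scattered representations lie in $\caB$, so there are $211$ of them. Their spin-lowest $K$-types are u-small by part (b). By part (c), every string meets $\caB$, so there are $3766$ strings. Part (c) also carries multiplicity one from $\caB$ to all of $\widehat G^d$.
\end{proof}

\section{Examples}\label{sec-examples}

\begin{example}
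The argument of Section \ref{sec-bound} is already visible for $SL(2,\bbR)$. Here $F^*$ and $S$ have weight bases $f_{\pm1}$ and $s_{\pm1}$. Let $\pi$ be the discrete series with lowest weight vector $e_{n+1}$, where $n\geq2$. Then $\Lambda=\gamma=n$ and $\delta=n-1$, and $Y$ is spanned by $e_{n+1}\otimes f_{-1}\otimes s_{-1}$. The vector $v=e_{n+1}\otimes f_{-1}$ is a lowest weight vector with infinitesimal character $n-1$, as the proof predicts.

For the trivial representation, $\Lambda=1$ and $\delta=0$. Now $Y$ is spanned by $f_{-1}\otimes s_1$ and $f_1\otimes s_{-1}$, so both eigenspaces of $t$ occur and \eqref{eq-Y} fails. Since the trivial representation has full support, the hypothesis $\Lambda_i\geq2$ cannot be weakened to $\Lambda_i\geq1$. \hfill\qed
\end{example}

\begin{example}
In $E_{8(-24)}$, take $\frq$ of type $\{1,\dots,7\}$ such that the derived group of $L$ is $E_{7(-5)}$. Its unitary characters give a string of modules $A_\frq(\lambda)$ with infinitesimal characters $[1,1,1,1,1,1,1,a]$; see \cite[Section 6]{DDDLY}. For $a\geq2$, the representation $\pi^\flat$ is the member with $a=1$. The spin-lowest $K$-types of $\pi$ are those of $\pi^\flat$ shifted by $(a-1)\zeta_8$, where $\zeta_8$ is taken in a positive system adapted to $\frq$. \hfill\qed
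\end{example}

\end{document}
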